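\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\MN}{\operatorname{MN}}

\title{Circle-valued Morse theory, Heegaard genus, and cyclic covers of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a compact oriented hyperbolic 3-manifold with nonempty totally geodesic boundary, and let $M_n$ be the $n$-fold cyclic cover determined by a primitive class $\phi\in H^1(M;\Z)$. We prove that the following sequences have rational generating functions, and are eventually linear in $n$ on each residue class modulo some integer:
\begin{description}
\item{(a)} the Heegaard genus of $M_n$; and
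\item{(b)} when $\phi$ vanishes on $\partial M$, the least number of critical points of a circle-valued Morse function on $M_n$ in the class determined by $\phi$.
\end{description}
In particular, the Heegaard gradient of these covers is rational. The corresponding question for closed manifolds remains open.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

The critical points of a Morse function can be counted in two ways. Counted algebraically, together with the flow lines joining them, they compute homology, and Novikov \cite{novikov} extended this to functions with values in the circle. Hutchings and Lee \cite{HL} brought the closed orbits into the count. They showed that two formal series, the zeta function of the closed orbits and the torsion of the Novikov complex, combine to give a rational function, namely the Reidemeister torsion of the infinite cyclic cover.

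One can also count without signs, and ask for the least possible number of critical points. Gromov asked how this number grows in finite covers. Pajitnov \cite{pajitnov} treated cyclic covers of closed manifolds of dimension at least six with free abelian fundamental group. For classes outside finitely many hyperplanes, he found linear growth with bounded error, at a rate which can be read off from the homology. His proof uses high-dimensional handle cancellation. In dimension three this is not available, and the problem is that of finding the Heegaard genus.

We show here that for 3-manifolds with totally geodesic boundary, the unsigned count is nevertheless described by a rational function.

\subsection{Counting critical points}

Throughout, $M$ is a compact connected oriented hyperbolic 3-manifold with nonempty totally geodesic boundary, and $\phi\in H^1(M;\Z)$ is primitive. Let $\tilde M$ be the infinite cyclic cover determined by $\phi$, let $T$ generate its deck group, and put $M_n=\tilde M/T^n$.

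Write $g(Y)$ for the Heegaard genus of a 3-manifold $Y$, minimized over all partitions of $\partial Y$ between the two compression bodies. The number $\chi(M_n)+2g(M_n)-2$ is within 2 of the least number of critical points of a Morse function on $M_n$ which is locally constant on the boundary.

Call an integer sequence $a_n$ \emph{quasi-linear} if there are an integer $p\ge1$ and rational numbers $\alpha_r,\alpha'_r$ such that
\[
a_n=\alpha_r n+\alpha'_r\qquad\text{for all large } n\equiv r \pmod p .
\]
Equivalently, $(1-t^p)^2\sum_n a_nt^n$ is a polynomial for some $p$.

\begin{theorem}\label{thm:genus}
The sequence $g(M_n)$ is quasi-linear.
\end{theorem}

\paragraph{Notes.}
It follows that $\liminf g(M_n)/n$ is rational. Up to normalization this is the Heegaard gradient of the covers, introduced by Lackenby \cite{lackenby:tau}. For hyperbolic manifolds without geodesic boundary, he showed that it vanishes exactly when $\phi$ is fibered. DeBlois, Friedl and Vidussi \cite{DFV} extended this, and the fibered case is studied in \cite{BS,BR}. We know of no earlier general result on the arithmetic nature of the gradient when it is nonzero, or on the error term.

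\subsection{The circle-valued case}

Suppose that $\phi$ vanishes on $\partial M$. The pullback of $\phi$ to $M_n$ is $n$ times a primitive class $\phi_n$. Call a Morse map to $\R/\Z$ \emph{admissible} if it is constant on each boundary component and has no critical points there. The Morse--Novikov number $\MN(M_n)$ is the least number of critical points of an admissible map in the class $\phi_n$.

\begin{theorem}\label{thm:circle}
If $\phi$ vanishes on $\partial M$, then there is a rational number $\mu$ such that both
\[
\MN(M_n)-\mu n\qquad\text{and}\qquad \chi(M_n)+2g(M_n)-\mu n
\]
are eventually periodic.
\end{theorem}

\paragraph{Example.}
By Myers \cite{myers}, every closed oriented 3-manifold $X$ contains a null-homotopic $\theta$-graph whose exterior is hyperbolic with geodesic boundary. Both theorems apply to this exterior and the restriction of any primitive class on $X$.

\subsection{A uniform normal form}

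Both results come from one statement about where the critical points can be put. If $f$ has $c_i$ critical points of index $i$, set
\[
\nu(f)=c_1+c_2-c_0-c_3 .
\]
Call an admissible map \emph{minimal} if it minimizes $\nu$ in its cohomology class. Real-valued functions are the case of the zero class. We fix a triangulation of $M$ as in \S\ref{sec:angles} and lift it to all covers.

\begin{theorem}\label{thm:local}
There is a constant $C$ with the following property. For every $n$, the zero class of $M_n$ contains a minimal map whose restriction to each edge, and to the interior of each face, has at most $C$ critical points. The same holds for the class $\phi_n$ if $\phi$ vanishes on $\partial M$.
\end{theorem}

\paragraph{Remark.}
The level surfaces of such a map may have huge genus, and they may cross an edge a huge number of times. What is bounded is the number of times that they change direction.

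\paragraph{Scope.}
Gromov's question, and the Seiberg--Witten part of \cite{HL}, concern closed manifolds. We have not been able to treat these, or knot complements, so our answer is only a partial one. The difficulty is located in the final remark.

\paragraph{Sources.}
We use thin position as in Scharlemann--Thompson \cite{ST} and Hayashi--Shimokawa \cite{HS}. The sweepout argument of \S\ref{sec:sweep} is that of Rubinstein \cite{rubinstein}, Thompson \cite{thompson} and Stocking \cite{stocking}. The procedure in \S\ref{sec:faces} is a version of the normalization of Jaco and Rubinstein \cite{JR}. Combinatorial area is due to Casson and Lackenby \cite{lackenby:surgery}, and Lackenby \cite{lackenby:tau,lackenby:algorithm} combined it with almost normal surfaces to study Heegaard genus. He bounds the total area of a splitting. We instead estimate the \emph{difference} between the areas of the thick and thin levels, one tetrahedron at a time. This is what gives constants independent of $n$.

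\section{Preliminaries}

\subsection{Notation and conventions}

The letters $C$ and $c$, and the constants in $O(\cdot)$, denote positive numbers which depend only on $M$, $\phi$, and the choices fixed in \S\ref{sec:angles} and \S\ref{sec:cuts}. They never depend on $n$.

We write $m(Y,\xi)$ for the minimum of $\nu$ over admissible maps $Y\to\R/\Z$ in the class $\xi$. For a submanifold $\Omega$, the number $\nu(f|\Omega)$ counts only the critical points of $f$ itself which lie in $\Omega$.

\subsection{Morse functions}

\begin{lemma}\label{lem:nu}
We have $m(M_n,0)=\chi(M_n)+2g(M_n)-2$. If $\phi$ vanishes on $\partial M$, then $m(M_n,\phi_n)=\MN(M_n)$.
\end{lemma}

\begin{proof}
A real-valued function can be rearranged to be self-indexing. Its middle level is then a Heegaard surface $H$, and $\nu=\chi(M_n)-\chi(H)$. Every Heegaard surface arises in this way.

For the second claim, it suffices to remove the critical points of index 0 and 3 without changing $\nu$. Cut along a regular level $F$, and regard $f$ as a real function on each piece. Suppose that a piece has no lower boundary. The components of $F$ adjacent to it are together null-homologous relative to $\partial M_n$. Delete them from $F$, lower the values on this piece, and attach it to the pieces above it. Treat pieces with no upper boundary similarly. This process stops, and $F$ remains nonempty since $\phi_n\neq0$. Now every piece has both lower and upper boundary, so the points of index 0 and 3 cancel against points of index 1 and 2 \cite[\S8]{milnor}.
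\end{proof}

\begin{lemma}\label{lem:extend}
Let $Z$ be a compact 3-manifold with a handle decomposition having $h$ handles. Let $u$ be a function without critical points, defined near $\partial Z$, and suppose that $u|\partial Z$ is Morse with $k$ critical points. Then some Morse function on $Z$ with at most $h+k$ critical points agrees with $u$ near $\partial Z$.
\end{lemma}

\begin{proof}
Take a thin collar $\partial Z\times[0,2\varepsilon]$ with inward coordinate $s$. The derivative of $u$ along $\partial Z$ can vanish only near the $k$ critical points, and there $\partial_su\ne0$. Change $u$ for $0<s\le\varepsilon$, by an amount which is $C^1$-small in the $\partial Z$ directions, so that $\partial_su<0$ at $s=\varepsilon$. We can do this creating one nondegenerate critical point for each critical point of $u|\partial Z$ at which $\partial_su>0$, and no others. On the rest of the collar keep $\partial_su<0$ and descend to a constant. Fill in the remainder using the handle decomposition.
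\end{proof}

\subsection{Angle structures}\label{sec:angles}

We use the following theorem of Zhang, Qiu and Yang \cite{ZQY}. The manifold $M$ can be built by gluing truncated tetrahedra along their hexagonal faces, with the triangular faces making up $\partial M$. Moreover, the six long edges of each tetrahedron can be given angles $\theta\in(0,\pi)$ such that:
\begin{description}
\item{(i)} the three angles at each truncated vertex add up to less than $\pi$;
\item{(ii)} the angles around each long edge of $M$ add up to $2\pi$.
\end{description}
Fix such a structure. From now on ``edge'' means long edge and ``face'' means hexagon. Let $\Gamma$ be the union of the edges, in $M$ or in any of its covers. It is a union of disjoint properly embedded arcs. In $M_n$ its exterior is a handlebody, so $M_n\setminus\Gamma$ is irreducible.

An arc in a face is \emph{normal} if it joins two different edges of that face. A simple closed curve $\gamma$ made of normal arcs on the boundary of a tetrahedron is either a triangle, or meets the edges as often as $x$ copies of one quadrilateral and $y$ copies of another, where $x+y\ge1$. Let $|\gamma|$ be its number of corners. A system of disjoint such curves consists of at most five families of parallel curves, four of triangles and one other.

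If $P$ is a surface in a tetrahedron bounded by such curves, define
\[
\area(P)=\sum_{\text{corners}}(\pi-\theta)-2\pi\chi(P).
\]
Let $a(\gamma)$ be the area of a disc bounded by $\gamma$. By (i), triangles have positive area, and the four angles of a quadrilateral add up to less than $2\pi$. So in the non-triangular case $a(\gamma)\ge(x+y)(2\pi+c)-2\pi$. In all cases we obtain
\begin{equation}\label{eq:positive}
a(\gamma)\ge c\,|\gamma| .
\end{equation}

\subsection{Bodies}\label{sec:bodies}

For a function $f$ in general position, an \emph{event} is a critical point of $f$ or of $f|\Gamma$. Critical points of $f$ of index 0 or 1, and interior minima of $f|\Gamma$, are \emph{rising}. All other events are \emph{falling}.

A \emph{body} is a compact connected submanifold $W$, with boundary transverse to $\Gamma$, which admits a \emph{body function}. This is an admissible real function with only rising events, whose maximum set is one boundary component $\partial_+W$, and for which the components of the remaining boundary $\partial_-W$ are local minima.

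In other words, $W$ is a compression body with trivial arcs, where spheres are allowed in $\partial_-W$. Each arc of $W\cap\Gamma$ is either \emph{vertical}, running from $\partial_-W$ to $\partial_+W$, or a \emph{bridge}, with both ends on $\partial_+W$. Every body function has $\nu=\frac12(\chi(\partial_-W)-\chi(\partial_+W))$. Its boundary values can be prescribed freely, provided that $\partial_+W$ is highest.

A \emph{disc for $W$} is one of the following:
\begin{itemize}
\item a compressing disc for $\partial_+W\setminus\Gamma$ in $W\setminus\Gamma$;
\item a \emph{bridge disc}, whose interior misses $\Gamma$ and whose boundary consists of a bridge and an arc in $\partial_+W$.
\end{itemize}
We need three standard facts; see \cite{HS} and \cite{TT}.
\begin{description}
\item{(B1)} Removing a neighborhood of a disc $D$ for $W$ leaves a union of bodies. Hence there is a body function whose highest event undoes this removal. We say that this event is \emph{dual} to $D$.
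\item{(B2)} The surface $\partial_-W\setminus\Gamma$ is incompressible in $W\setminus\Gamma$. Suppose that no component of $\partial_-W$ is a sphere missing $\Gamma$. Then $W\setminus\Gamma$ is irreducible, and either $W$ has a disc, or it is a ball missing $\Gamma$, or it is a product with vertical arcs.
\item{(B3)} Suppose that two bodies are glued along their positive boundaries $H$, and that bridge discs on the two sides meet in exactly one point. Then moving $H$ across one of these discs leaves a body on each side.
\end{description}

\section{Proof of Theorem \ref{thm:local}}

\subsection{Outline of the proof}

Fix $Y=M_n$ and one of the two classes in the theorem. We first cut $Y$ into bodies along level surfaces of a minimal map, and put these surfaces in normal position (\S\ref{sec:thin}--\S\ref{sec:faces}). The complexity of the map on the 2-skeleton is then controlled by the number of bridges.

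Parallel sheets which point in the same direction cancel when we compute $\nu$ by the Gauss--Bonnet formula. Sheets which point in opposite directions are the ones joined by bridges, and they add. So a region with many bridges contributes a large amount to $\nu$ (\S\ref{sec:area}, \S\ref{sec:cuts}).

On the other hand, we can replace the map inside a region at a cost which depends only on the size of the region and on the bridges near its frontier. By minimality, a large number of bridges in one place must therefore grow exponentially as we move away from it. This is impossible at a place where their number is greatest (\S\ref{sec:bound}).

\subsection{Thin position}\label{sec:thin}

A \emph{splitting} of an admissible map $f$ is a pair of disjoint closed surfaces $\cH,\cS$ in the interior of $Y$, called \emph{thick} and \emph{thin}, with the following properties. Each of their components is a component of a level set and contains no event. Each piece $W$ of $Y$ cut along $\cH\cup\cS$ is a body, with $\partial_+W\subset\cH$ and $\partial_-W\subset\cS\cup\partial Y$. Finally, $f|W$ lifts to a body function or to the negative of one. We call $W$ \emph{lower} or \emph{upper} accordingly.

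Every generic $f$ has a splitting: choose levels which separate the rising events and lower boundary components from the falling events and upper boundary components. We may change the body function on any piece without changing $\nu$ or the cohomology class.

For a component $H$ of $\cH$ put $x(H)=2\,\mathrm{genus}(H)+|H\cap\Gamma|$. Among all splittings of all minimal maps, choose one for which the list of the numbers $x(H)$, in non-increasing order, is lexicographically least.

\begin{lemma}\label{lem:thin}
\begin{description}
\item{(a)} No component of $\cS$ is a sphere missing $\Gamma$.
\item{(b)} Every body has a disc.
\item{(c)} If $D_-$ and $D_+$ are discs for the two bodies adjacent to a component $H$ of $\cH$, then they are not disjoint, and they are not bridge discs meeting in exactly one point.
\end{description}
\end{lemma}

\begin{proof}
(a) Such a sphere bounds a ball $B$ missing $\Gamma$. By the Morse inequalities $\nu(f|B)\ge-1$. Replace $f|B$ by a function with one critical point, and delete all the surfaces in $B$, including $\partial B$. This does not increase $\nu$, and it removes a thick surface.

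(b) Suppose that $W$ has no disc. Let $H=\partial_+W$ and let $W'$ be the other body adjacent to $H$. If $W$ is a ball missing $\Gamma$, then (a) forces $\partial_-W'=\emptyset$, so $Y$ is closed, which is false. By (B2), $W$ is a product with vertical arcs.

Suppose that $\partial_-W$ is a thin surface $S$, and let $W''$ be the body on its other side. If $W''=W'$, then $\partial_-W'$ contains a surface with the same genus and number of punctures as $\partial_+W'$. By (a) it contains nothing else, and again $Y$ is closed. So $W''\ne W'$, and $W''\cup W\cup W'$ is a body. We can then delete $S$ and $H$, a contradiction.

It remains to consider $\partial_-W\subset\partial Y$. We may then take $H$ to consist of normal triangles. Such a surface has no compressing disc or bridge disc, because an outermost arc of intersection with the faces would have both ends on one normal arc and could be removed. So $W'$ is also a product. By the previous case its negative boundary lies in $\partial Y$. Thus $Y$ is a product, which is false.

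(c) Suppose that the discs are disjoint. By (B1) we may assume that they are dual to the events just below and just above $H$. Interchange the heights of these two events. The new thick surfaces are the components of $H$ cut along $D_-$ and of $H$ cut along $D_+$, and the thin surface between them is $H$ cut along both. Each new thick component has smaller $x$ than $H$, a contradiction. In the remaining case (B3) reduces $x(H)$ by 2.
\end{proof}

\subsection{Normal position}\label{sec:sweep}

Let $H$ be a component of $\cH$. Glue its two bodies along $H$ to form $N=W_-\cup_HW_+$. Let $P$ be a finite union of discs in $N$ with boundaries in $\partial N\cup\Gamma$, whose interiors are disjoint from each other and from $\partial N\cup\Gamma$. A \emph{side} of one of these discs is a component of its intersection with $\Gamma$. A curve of $H\cap P$ is \emph{bad} if it is a circle which is essential in $H\setminus\Gamma$, or an arc with both ends on the same side.

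\begin{lemma}\label{lem:sweep}
After an isotopy of $H$ in $N$ which preserves $\Gamma$, there are no bad curves.
\end{lemma}

\begin{proof}
An innermost bad curve $\gamma$ cuts off a disc from $P$ whose interior meets $H$ only in circles inessential in $H\setminus\Gamma$. Surgering along these circles gives a disc for $W_-$ or for $W_+$ which meets $H$ in $\gamma$. Call $\gamma$ \emph{lower} or \emph{upper} accordingly.

By Lemma~\ref{lem:thin}(b) and (B1), we may assume that the events just below and just above $H$ are dual to discs. Let $H_t$, $0<t<1$, be the levels between these events. Each is isotopic to $H$ by an isotopy preserving $\Gamma$. Make $f$ generic on $P$.

For $t$ near 0 there is a tiny disc for $W_-$ near the lower event, which meets $P$ at most along $\Gamma$. An upper curve would be disjoint from this disc or would share one endpoint with it. (Bridges on opposite sides cannot share both endpoints, as $\Gamma$ has no closed component.) This contradicts Lemma~\ref{lem:thin}(c). So there are no upper curves for $t$ near 0, and likewise no lower curves for $t$ near 1.

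Suppose that every $H_t$ transverse to $P$ has a bad curve. Then a lower curve and an upper curve occur either at the same $t$, or just before and just after a single critical point of $f|P$. The curves before and after a center or a saddle can be drawn disjointly on $H$, apart from their endpoints on $\Gamma$. Again this contradicts Lemma~\ref{lem:thin}(c).
\end{proof}

\begin{lemma}\label{lem:normal}
After an isotopy preserving $\Gamma$, the surface $\cS$ consists of normal triangles and quadrilaterals, and $\cH$ meets the faces only in normal arcs. Every component of $\cH$ meets $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $P\subset N$ is a compressing disc for $\partial N\setminus\Gamma$. By Lemma~\ref{lem:sweep} we may assume that all circles of $H\cap P$ are inessential in $H\setminus\Gamma$. Surgery moves $P$ into one body, contrary to (B2).

Next suppose that $P\subset N$ is a disc bounded by an arc of $\partial N$ and an arc of $\Gamma$. The second arc must cross $H$, since no body contains an arc with both ends on its negative boundary. So $H\cap P$ contains a bad arc for every position of $H$, contrary to Lemma~\ref{lem:sweep}.

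Thus $\cS$ has no compressions of either kind. By Lemma~\ref{lem:thin}(a) and the irreducibility of $Y\setminus\Gamma$, the usual normalization makes $\cS$ normal by an isotopy preserving $\Gamma$.

Now the faces meet each $N$ in discs, and we apply Lemma~\ref{lem:sweep} to these. An arc of $H$ returning to the same edge cuts off a bigon, which no normal arc of $\cS$ can enter, so such an arc would be bad. The remaining circles are inessential and can be removed by isotopy.

Finally, if $H$ missed $\Gamma$, so would its two bodies. They would then have no negative boundary, and $Y$ would be closed.
\end{proof}

\subsection{The restriction to the faces}\label{sec:faces}

A \emph{polygon} is a component of the intersection of a body with a face. It is a rectangle or a hexagon. Its sides are alternately arcs of $\Gamma$ and \emph{level sides}. A level side is \emph{thick} if it lies in $\cH$, and \emph{thin} if it lies in $\cS\cup\partial Y$. Any two level sides of a polygon are joined by an arc of $\Gamma$, so at most one of them is thin.

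\begin{lemma}\label{lem:faces}
Each body $W$ has a body function with one critical point on each bridge, none on the vertical arcs, none in the interior of a polygon with a thin side, and one in the interior of every other polygon.
\end{lemma}

\begin{proof}
Only the claims about polygons need proof. We shrink $W$ in steps. At each stage we have a union $W'$ of bodies, whose polygons are discs with at most three level sides.

\emph{Step 1.} If some polygon has no side in $\Gamma$, remove a neighborhood of it. By (B1), or by irreducibility if its boundary is inessential, the result is a union of bodies.

\emph{Step 2.} Otherwise, suppose that some component of $W'$ has a disc. We claim that it has one whose interior lies inside a tetrahedron. Granting this, remove a neighborhood of that disc. If it is a compressing disc, the polygons do not change. If it is a bridge disc, each polygon containing the bridge loses that side, and the adjacent thick sides join up.

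To prove the claim, consider discs $D$ which near $\Gamma$ meet the polygons only along $\Gamma$. Any bridge disc can be untwisted to have this property. Choose $D$ to meet the polygons in as few curves as possible. There are no circles, since the polygons are discs. No arc has both ends on the same level side, since surgery along an outermost such arc in the polygon would give a better disc. If there are no arcs at all, we are done.

Otherwise take an outermost subdisc $D_0\subset D$ which misses $\Gamma$. It lies in a tetrahedron, and is cut off by an arc joining two different thick sides of a polygon $Q$. This arc cuts off from $Q$ a disc $Q_0$ containing exactly one side in $\Gamma$, which is a bridge. Then $D_0\cup Q_0$ is a bridge disc, and we can push its interior into the tetrahedron. This proves the claim.

The process stops. Indeed, Step 1 reduces the number of polygons, while Step 2 creates no polygons and replaces a component of $\partial_+W'$ by components with smaller $x$. By (B2), what remains consists of balls missing the faces and of products. The polygons in the products are rectangles with two vertical sides, and we may choose the product structure to make these rectangles vertical.

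Now run the process backwards, with one event for each step. Step 2 creates no critical point in the interior of a face. Step 1 creates one, a minimum on the polygon concerned. A polygon with a thin side is never removed, and every other polygon is removed exactly once.
\end{proof}

We use these functions on all the bodies from now on. Let $b(e)$ be the number of bridges on an edge $e$, and let $b(\Delta)$ be the sum of $b(e)$ over the six edges of a tetrahedron $\Delta$. Then $f|e$ has $b(e)$ critical points. The number of interior critical points on a face is at most the number of bridges on its edges. So it suffices to bound $b(\Delta)$.

Along an edge, the points of $\cH$ occur in runs, separated by single points of $\cS$, and there is a run at each end. Hence
\begin{equation}\label{eq:edge}
|\cH\cap e|-|\cS\cap e|=b(e)+1 .
\end{equation}

\subsection{Bridges have area}\label{sec:area}

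\begin{lemma}\label{lem:area}
For each tetrahedron $\Delta$,
\[
\area(\cH\cap\Delta)-\area(\cS\cap\Delta)\ge c\,b(\Delta)-C .
\]
\end{lemma}

\begin{proof}
Every component of $\cH\cap\Delta$ has boundary, so its area is at least the sum of $a(\gamma)$ over its boundary curves. The components of $\cS\cap\Delta$ are discs.

Consider one of the five families of parallel curves $\gamma$ on $\partial\Delta$, and suppose that it is nonempty. Let it contain $p$ thick curves and $s$ thin ones, and let $u$ be the number of adjacent pairs of thick curves. Two thin curves are never adjacent.

If $s=0$, then $p-s=u+1$. If $s>0$, then $p-s\ge u-1$, and $|\gamma|\le4$ because $\cS$ is normal. In both cases (\ref{eq:positive}) gives
\[
(p-s)\,a(\gamma)\ge c\,|\gamma|\,(u+2)-C .
\]
A bridge either lies between two adjacent thick curves of one family, or ends on the first or last curve of a family. So $b(\Delta)$ is at most the sum of $|\gamma|(u+2)$ over the families.
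\end{proof}

\subsection{Cutting the cover into blocks}\label{sec:cuts}

Divide $\tilde M$ equivariantly into thin cylinders $e\times D^2$ around the edges, thin slabs around the rest of the faces, and slightly shrunken tetrahedra. Fix a smooth function $\ell:\tilde M\to\R$ with $\ell\circ T=\ell+1$ such that:
\begin{itemize}
\item on each shrunken tetrahedron $\Delta$, it is a constant $\ell(\Delta)\in\Z+\frac12$;
\item on each slab it is a monotone function of the transverse coordinate;
\item on each cylinder it depends only on the point of $D^2$;
\item the integers are regular values, and the corresponding level curves in $D^2$ are piecewise analytic.
\end{itemize}
Put $R_i=\ell^{-1}(i)$ and $M[i,j]=\ell^{-1}[i,j]$. The surface $R_i$ is compact. It consists of parallel copies of faces and of strips parallel to edges. Cut each closed strip along an arc parallel to its edge, so that $R_i$ is divided into discs.

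Lift $f$ to a real function on $\tilde M$, and lift $\cH$ and $\cS$. Define
\[
\beta_l=1+\sum_{\ell(\Delta)=l+1/2}b(\Delta),\qquad
B_i=1+\sum_{e}b(e),
\]
where the second sum is over the edges whose cylinders meet $R_i$. The sequence $\beta_l$ has period $n$. There is a constant $r$ such that
\begin{equation}\label{eq:Bbeta}
B_i\le C\sum_{|l-i|\le r}\beta_l .
\end{equation}

After an isotopy of $f$ preserving the triangulation, we may assume that the cylinders and slabs are as thin as we like compared with $f$, and that $f$ is generic. They then contain no critical point of $f$. The surfaces $\cH$ and $\cS$ meet the cylinders in meridian discs and the slabs in products. On a copy of a face, $f$ has the same critical points as on the face itself. On a strip along $e$, it has critical points only near those of $f|e$, and boundedly many near each. Thus:
\begin{equation}\label{eq:trace}
\text{$f$ has at most $CB_i$ critical points on each cell of $R_i$.}
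\end{equation}
Here we count the open 2-cells and the 1-cells not contained in $\partial\tilde M$.

\begin{lemma}\label{lem:window}
Let $\Omega=M[i,j]$, where $0<j-i\le n$. Then
\[
c\sum_{i\le l<j}\beta_l-C(j-i+B_i+B_j)\;\le\;\nu(f|\Omega)\;\le\;C(j-i+B_i+B_j).
\]
\end{lemma}

\begin{proof}
For the upper bound, let $Z$ be $\Omega$ minus a thin collar of its boundary. By (\ref{eq:trace}), and since $f$ is locally constant on $\partial\tilde M$, we can choose the collar so that $f|\partial Z$ is Morse with $O(j-i+B_i+B_j)$ critical points. The manifold $Z$ embeds in $M_n$ and has a handle decomposition with $O(j-i)$ handles. Replace $f|Z$ using Lemma~\ref{lem:extend}. The result is admissible and in the same class. Since $f$ is minimal, the upper bound follows.

For the lower bound, follow the Euler characteristic of the level sets of $f$ in $W\cap\Omega$, from $\partial_-W$ to $\partial_+W$, for each body $W$. It drops by 2 at a critical point of index 1 or 2, and rises by 2 at one of index 0 or 3. It changes by 1 at a critical point of $f|R_i$ or $f|R_j$. Each thick or thin surface belongs to two bodies, and $\chi(\Omega\cap\partial\tilde M)=O(j-i)$. Adding over the bodies gives
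\begin{equation}\label{eq:euler}
\nu(f|\Omega)=\chi(\cS\cap\Omega)-\chi(\cH\cap\Omega)+O(j-i+B_i+B_j).
\end{equation}

Let $F$ be $\cH$ or $\cS$, and compute $\chi(F\cap\Omega)$ by cutting into tetrahedra, slabs and cylinders. The number of arcs of $F$ in a face is half the number of its points on the three edges. Therefore
\begin{equation}\label{eq:GB}
2\pi\chi(F\cap\Omega)+\sum_{i<\ell(\Delta)<j}\area(F\cap\Delta)=\sum_e\rho_e\,|F\cap e|,
\end{equation}
where the numbers $\rho_e$ are bounded and do not depend on $F$.

If the cylinder of $e$ misses $\Omega$, then $\rho_e=0$. If it lies in $\Omega$ and $e$ has valence $v$, then
\[
\rho_e=2\pi(1-v/2)+\sum(\pi-\theta)=0
\]
by condition (ii) of \S\ref{sec:angles}. So only edges whose cylinders meet $R_i\cup R_j$ contribute. By (\ref{eq:edge}), the right sides of (\ref{eq:GB}) for $\cH$ and for $\cS$ differ by $O(B_i+B_j)$. Substituting into (\ref{eq:euler}), we get
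\[
2\pi\,\nu(f|\Omega)=\sum_{i<\ell(\Delta)<j}\bigl(\area(\cH\cap\Delta)-\area(\cS\cap\Delta)\bigr)+O(j-i+B_i+B_j).
\]
Now apply Lemma~\ref{lem:area}.
\end{proof}

\subsection{Bounding the bridges}\label{sec:bound}

Choose $l_0$ so that $\beta_{l_0}$ is largest, and put
\[
S(k)=\sum_{|l-l_0|\le k}\beta_l,\qquad d=r+2 .
\]
Apply Lemma~\ref{lem:window} with $i=l_0-k$ and $j=l_0+k+1$, and use (\ref{eq:Bbeta}). For $k\ge d$ and $2k+1\le n$ this gives
\[
S(k-d)\le S(k)\le C(k+1)+C\bigl(S(k+d)-S(k-d)\bigr).
\]
Write $S_q=S(2qd)$, and take $k=(2q+1)d$. Then there is a constant $\delta>0$ with
\[
S_{q+1}\ge(1+\delta)S_q-C(q+1).
\]
Let $C_1=C\sum_{q\ge0}(q+1)(1+\delta)^{-q-1}$. By induction, and by the choice of $l_0$,
\[
(1+\delta)^q(\beta_{l_0}-C_1)\le S_q\le(4qd+1)\,\beta_{l_0}
\]
whenever $n\ge4qd$. Fix $q$ so that $(1+\delta)^q\ge2(4qd+1)$. We conclude that $\beta_{l_0}\le2C_1$ for all $n\ge4qd$. The finitely many smaller values of $n$ are absorbed in the constant. This proves Theorem~\ref{thm:local}. \qed

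\medskip
For each $n$ and each class, fix a minimal map constructed in this way, and call these maps \emph{tame}. They satisfy $B_i\le C$ for all $i$.

\section{The growth of Morse numbers}

\subsection{Traces}

Identify every $R_i$ with $R=R_0$ by a power of $T$. We consider Morse functions $u$ on $M[i,j]$ which are locally constant on $\partial\tilde M\cap M[i,j]$, have no critical points on the boundary, and restrict to Morse functions on $R_i$ and $R_j$.

The \emph{trace} of $u$ on $R_i$ is the function $v=u|R_i$, together with a sign at each critical point of $v$. This is the sign of the derivative of $u$ in the direction of increasing $\ell$. The \emph{marked values} of the trace are its critical values and its values on $\partial R$.

Two traces $v,v'$ have the same \emph{type} if $v'=h\circ v\circ\psi$, where $h$ is an increasing diffeomorphism of $\R$, and $\psi$ is a diffeomorphism of $R$ which is isotopic to the identity and matches the signs.

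\begin{lemma}\label{lem:traces}
\begin{description}
\item{(a)} The traces of tame maps belong to finitely many types.
\item{(b)} Suppose that $u$ on $M[i,j]$ and $u'$ on $M[j,k]$ have traces on $R_j$ with the same type and the same marked values. Then, after a modification near $R_j$ which creates and destroys no critical points, they join to give a function on $M[i,k]$.
\end{description}
\end{lemma}

\begin{proof}
(a) By (\ref{eq:trace}), a tame trace $v$ has boundedly many critical points on each cell of a fixed cell decomposition of $R$. Subdivide the cells along the level sets through these points and through the vertices. This produces boundedly many pieces, on each of which $v$ has a standard form. There are finitely many possibilities for the combinatorics of this subdivision, the order of the special values, and the signs. These data determine $v$ up to reparametrization of $\R$ and a self-map of $R$ preserving each cell. Such a self-map is isotopic to the identity.

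(b) Here $h$ fixes the marked values. So the functions $((1-s)\,\mathrm{id}+sh)\circ v$, for $0\le s\le1$, have the same critical points and marked values, and they differ by an isotopy of $R$. Hence an isotopy of $u'$ in a collar of $R_j$ makes the two traces equal.

Now smooth the joined function in a thin collar of $R_j$. Away from the critical points of the trace, the derivative along $R_j$ is nonzero. Near these points, the transverse derivatives on the two sides have the same sign. So no critical point appears.
\end{proof}

\subsection{A finite graph}

We use only the finitely many types of Lemma~\ref{lem:traces}(a). The \emph{pattern} of a pair of traces consists of their two types and the relative order of all their marked values, with ties recorded. There are finitely many patterns. A function on $M[i,j]$ has the pattern of its traces on $R_i$ and $R_j$.

For each pattern $\sigma$ which occurs for the restriction of a tame map to a block $M[l,l+1]$, choose such a restriction $u_\sigma$ with $\nu$ least. This is possible, since $\nu$ is bounded below on these restrictions by Lemma~\ref{lem:window}.

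Define a finite directed graph $G$ whose vertices are the patterns. It has an edge from $\tau$ to $\tau'$, of weight $\nu(u_\sigma)$, whenever there are traces $v_0,v_1,v_2$ such that
\[
(v_0,v_1),\qquad(v_1,v_2),\qquad(v_0,v_2)
\]
have patterns $\tau$, $\sigma$, $\tau'$ respectively.

A vertex is \emph{level} if it is the pattern of a pair $(v,v)$. It is \emph{ascending} if it is the pattern of two traces of the same type, where each marked value of the second exceeds the corresponding value of the first.

\begin{lemma}\label{lem:paths}
The number $m(M_n,0)$ is the least weight of a path of length $n$ in $G$ from a level vertex to a level vertex. If $\phi$ vanishes on $\partial M$, then $m(M_n,\phi_n)$ is the least weight of a path of length $n$ from a level vertex to an ascending vertex.
\end{lemma}

\begin{proof}
Let $f$ be tame. The patterns of its traces on $(R_0,R_k)$, for $0\le k\le n$, form a path of the required kind, with weight at most $\nu(f)$.

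Conversely, given a path starting at a level vertex, we build a function $u$ on $M[0,k]$ whose pattern is the $k$th vertex and for which $\nu(u)$ is the weight of the first $k$ edges. For $k=1$ take the relevant $u_\sigma$. Suppose that $u$ has been built, and that the next edge is given by $v_0,v_1,v_2$ and $\sigma$. Compose these three traces with one increasing diffeomorphism of $\R$, so that $v_0$ and $v_1$ have the same marked values as the traces of $u$. Compose $u_\sigma$ with another, so that its traces have the marked values of $v_1$ and $v_2$. Then join $u$ to $u_\sigma$ by Lemma~\ref{lem:traces}(b).

If the last vertex is level, the same gluing joins the two ends of $M[0,n]$ and gives an admissible real function on $M_n$.

If it is ascending, choose an increasing diffeomorphism $h$ of $\R$, with $h(y)>y$ for all $y$, which sends the marked values on $R_0$ to those on $R_n$. It is conjugate to $y\mapsto y+1$. So after reparametrizing $u$, the two sets of marked values differ by 1. Joining the ends gives an admissible map $M_n\to\R/\Z$ in the class $\phi_n$. In both cases $\nu$ is the weight of the path.
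\end{proof}

\subsection{Proof of Theorems \ref{thm:genus} and \ref{thm:circle}}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
We use the argument of Parikh \cite{parikh}. From any long path in $G$ we can delete a simple cycle without changing its endpoints or the set of vertices that it visits. Conversely, any simple cycle on those vertices can be inserted any number of times. So the pairs (length, weight) of the paths in Lemma~\ref{lem:paths} form a finite union of sets
\[
\Bigl\{(p_0,w_0)+\sum_{j=1}^J k_j(p_j,w_j)\;:\;k_j\in\Z_{\ge0}\Bigr\},\qquad p_1,\dots,p_J>0 .
\]
In one such set, number the cycles so that $w_1/p_1$ is least. Exchanging $p_1$ copies of the $j$th cycle for $p_j$ copies of the first preserves the length and does not increase the weight. So we may assume that $k_j<p_1$ for $j>1$.

It follows that, for large $n$, the least weight is the minimum of finitely many affine functions of $n$ with rational coefficients, each defined on an arithmetic progression. Such a minimum is quasi-linear. Thus $m(M_n,0)$ is quasi-linear, and so is $m(M_n,\phi_n)$ when it is defined. Lemma~\ref{lem:nu} finishes the proof.
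\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Write $a_n=m(M_n,0)$ and $a_n'=m(M_n,\phi_n)$. We have just seen that both sequences are quasi-linear. It remains to show that all their slopes agree.

Since $\phi$ vanishes on $\partial M$, it is dual to a closed surface $\Sigma$ in the interior of $M$. Choose a lift of $\Sigma$ which separates the two ends of $\tilde M$. It lies in the interior of $M[-k,k]$ for some fixed $k$.

Let $n>2k$, and let $f$ be tame in either class. By Lemma~\ref{lem:window}, $\nu(f|M[-k,k])\ge-C$. Use Lemma~\ref{lem:extend} to change $f$ inside $M[-k,k]$ so that it becomes the normal coordinate near this lift. This increases $\nu$ by at most $C$.

Now cut $M_n$ along the lift, and insert either a collar or a copy of $M$ cut along $\Sigma$. By Lemma~\ref{lem:extend}, the function extends over the inserted piece with boundedly many critical points, whatever constant values we prescribe on its two ends. We can therefore produce a map on either $M_n$ or $M_{n+1}$, in either class. This shows that
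\[
\max(a_n,a_n',a_{n+1},a_{n+1}')\le\min(a_n,a_n')+C .
\]
So the slope of $a_n$ on each residue class is at most its slope on the preceding class, and these slopes must all be equal to one rational number $\mu$. Since $a_n'-a_n$ is bounded, the slopes of $a_n'$ equal $\mu$ as well. Apply Lemma~\ref{lem:nu}.
\end{proof}

\paragraph{Final remark.}
The essential use of the geodesic boundary is the inequality (\ref{eq:positive}). At a cusp the normal triangles have area zero, and at a vertex of a closed manifold they have negative area. In those cases long folds of the level surfaces can occur without contributing to $\nu$, and Lemma~\ref{lem:area} fails. To extend the theorems to closed hyperbolic manifolds by this method, one would have to remove such folds without increasing $\nu$. We do not know how to do this.

\end{document}
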